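\documentclass{article}
\usepackage{amssymb}
\title{\textsf{Thick regular sets in free groups\\ and the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\maketitle

\section{Which regular subsets of a free group are large?}

\subsection{Motivation}

Given a regular set of reduced words, one would like to tell from its
shape whether a long random word has a fair chance of belonging to it.
Borovik, Myasnikov and Remeslennikov \cite[Theorem~3.5]{bmr} found the
answer: a regular set is thick precisely when its prefix closure
contains a cone. Their argument also shows that the frequencies of any
other regular set have a finite sum. This note gives a short,
self-contained proof of both statements (Theorem~\ref{th:main}).

The idea is to measure the set as seen from every word, and not only
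from the identity. The first two Taylor coefficients of the measure
then become functions $h$ and $g$ on the group, each with finitely many
values. If $h\ne 0$, a word at which $h$ is largest is the vertex of a
cone inside the prefix closure. If $h=0$, then in any given cone a word
at which $g$ is smallest lies outside the prefix closure. The tools are
Cramer's rule and the fact that a mean of numbers cannot reach their
maximum unless they are all equal.

\subsection{Measures, cones and regular sets}

We keep the notation of \cite{bmr}. Let $F$ be the free group with
a finite non-empty basis $X$. Its elements are treated as reduced words
in $X\cup X^{-1}$, and $S_k$ is the set of those of length $k$. For
$R\subseteq F$ and $0<s<1$ put
$$
f_k=\frac{|R\cap S_k|}{|S_k|},\qquad
\mu_s(R)=s\sum_{k=0}^\infty f_k(1-s)^k,\qquad
\lambda(R)=\sum_{k=0}^\infty f_k .
$$
Thus $\mu_s(R)$ is the probability that a no-return random walk from
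$1$, which halts with probability $s$ at each vertex it visits, halts
in $R$. The set $R$ is {\em thick} if the limit
$$
\mu_0(R)=\lim_{s\rightarrow 0^+}\mu_s(R)
$$
exists and is positive. It is {\em sparse} if $\mu_s(R)/s$ has a finite
limit as $s\rightarrow 0^+$, in which case $\mu_0(R)=0$.

The {\em cone} $C(u)$ consists of the reduced words that begin with
$u$, including $u$ itself; in particular, $C(1)=F$. The {\em prefix
closure} of $R$ is
$$
\bar R=\{\,u\in F \mid C(u)\cap R\ne\emptyset\,\}.
$$
Finally, $R$ is {\em regular} if, as a set of words, it is the language
accepted by a finite automaton whose arrows are labelled by letters of
$X\cup X^{-1}$.

\subsection{Earlier proofs and related results}

The proof in \cite{bmr} first shows that $\mu_s(R)$ is rational in $s$,
and then compares $R$ with $\bar R$. For the harder implication it
reduces to a single accept state, splits the states, builds three more
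automata, factors the language, and bounds a geometric series by means
of an absorbing Markov chain. Frenkel and Remeslennikov \cite{fr} use
the same decomposition to describe thick sets more closely. It is also
known that the frequencies of a sparse regular set decay exponentially
\cite{af}; see \cite{fmr} for this form of the theorem, and for a
version relative to a prefix-closed regular set.

A parallel line of work deals with factors instead of prefixes. Sin'ya
\cite{sinya} proved that a regular language in a free monoid has density
zero if and only if it has a forbidden factor. Koga \cite{koga} gave a
simple proof from the pumping lemma, and Carvalho \cite{carvalho}
carried Koga's approach over to reduced words. The shortest proof of
Sin'ya's theorem known to us is due to Tsuboi and Takeuchi and is
presented in \cite[Lemma~5]{sy}. It covers the monoid by finitely many
quotients of the language, and takes as known the existence of densities
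and the decay of the frequencies of words avoiding a factor. To reach
the cone criterion by this route one must supply these two facts for
reduced words, and also turn the absence of cones into a forbidden
factor. Alternatively, one can argue by direct counting: bound the
length of a completion of a prefix for one implication, and iterate a
lower bound on the chance of leaving $\bar R$ for the other. The
existence of $\mu_0(R)$ then still needs its own proof.

In the proof below, the linear system that gives the existence of
$\mu_0(R)$ also gives both implications. There is no counting of words,
no decay estimate, and no decomposition of the automaton or the
language. The two ingredients are classical. The maximum principle is
the usual one for random walks \cite{ds}, and the expansion in
Lemma~\ref{lm:linear} is the one used by Blackwell \cite{blackwell} for
discounted rewards in finite Markov chains, where $h$ and $g$ correspond
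to the gain and the bias. Only their application to the cone criterion
is offered as new, and both are proved here.

\section{Mean values over cones}

\subsection{The maximum principle}

The {\em successors} of $u\in F$ are the reduced words $ux$ of length
$|u|+1$, where $x\in X\cup X^{-1}$. For a function
$\psi:F\rightarrow\mathbb{R}$, let $P\psi(u)$ be the arithmetic mean of
$\psi$ over the successors of $u$. Words of equal length have equally
many successors, so $P^k\psi(u)$ is the mean of $\psi$ over the words of
length $|u|+k$ in $C(u)$.

\begin{lemma}
Suppose that $\psi\leqslant P\psi$ and that $\psi$ attains its maximum
over a cone $C$ at a word $u\in C$. Then $\psi$ is constant on $C(u)$.
\label{lm:max}
\end{lemma}

\paragraph{Proof.} The values of $\psi$ at the successors of $u$ are at
most $\psi(u)$, and their mean is at least $\psi(u)$. So they all equal
$\psi(u)$, and the argument can be repeated at each successor.
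\hfill $\square$

\subsection{Linear approximation at every word}

\begin{lemma}
Let $R\subseteq F$ be a regular set with characteristic function $\chi$.
There are functions $h,g:F\rightarrow\mathbb{R}$, each with finitely
many values, such that $h\geqslant 0$, $h$ vanishes outside $\bar R$,
\begin{equation}
Ph=h,\qquad \chi=h+g-Pg,
\label{eq:hg}
\end{equation}
and $\mu_s(R)=h(1)+g(1)s+O(s^2)$ as $s\rightarrow 0^+$.
\label{lm:linear}
\end{lemma}

\paragraph{Proof.} For $0<s<1$ put
$$
\varphi_s=s\sum_{k=0}^\infty (1-s)^kP^k\chi .
$$
Then $0\leqslant\varphi_s\leqslant 1$, $\varphi_s$ vanishes outside
$\bar R$, $\varphi_s(1)=\mu_s(R)$, and
\begin{equation}
\varphi_s=s\chi+(1-s)P\varphi_s .
\label{eq:system}
\end{equation}

Fix an automaton accepting $R$. Let the {\em type} of a word $u$ consist
of its last letter (if any) and the set of states reached by reading $u$
from the initial states. There are finitely many types, and the type of
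$u$ determines $\chi(u)$ and the types of the successors of $u$. Hence
each $P^k\chi(u)$, and so $\varphi_s(u)$, depends only on the type of
$u$.

Thus (\ref{eq:system}) is a square linear system with one unknown for
each type, and its coefficients lie in $\mathbb{Q}[s]$. It is
non-singular for $0<s<1$, because $\psi=(1-s)P\psi$ implies
$\max|\psi|\leqslant(1-s)\max|\psi|$. By Cramer's rule, $\varphi_s(u)$
is a rational function of $s$. Being bounded on $(0,1)$, it has no pole
at $0$, so
$$
\varphi_s(u)=h(u)+g(u)s+O(s^2),
$$
where $h(u)$ and $g(u)$ depend only on the type of $u$. As the limit of
$\varphi_s$, the function $h$ is non-negative and vanishes outside
$\bar R$. Comparing the coefficients of $1$ and $s$ in
(\ref{eq:system}) gives $h=Ph$ and $g=\chi-Ph+Pg$, which is
(\ref{eq:hg}). \hfill $\square$

\begin{quote}
{\small {\bf Example.} Let $R$ be the subgroup of words of even length.
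Then $\varphi_s(u)$ is $1/(2-s)$ for even $|u|$ and $(1-s)/(2-s)$ for
odd $|u|$. Hence $h=1/2$ and $g(u)=(-1)^{|u|}/4$. The frequencies
$1,0,1,0,\ldots$ have no limit, and the term $g-Pg=\pm 1/2$ in
(\ref{eq:hg}) accounts for their oscillation.}
\end{quote}

\section{The cone criterion}

\begin{theorem} {\bf (Borovik, Myasnikov and Remeslennikov)}
For a regular set $R\subseteq F$, exactly one of the following holds:
\begin{itemize}
\item[{\rm (a)}] $R$ is thick and $\bar R$ contains a cone;
\item[{\rm (b)}] $R$ is sparse, $\lambda(R)<\infty$, and $\bar R$
contains no cone.
\end{itemize}
In particular, thickness of $R$ is equivalent to the presence of a cone
in $\bar R$.
\label{th:main}
\end{theorem}

\paragraph{Proof.} Take $h$ and $g$ from Lemma~\ref{lm:linear}, so that
$\mu_0(R)=h(1)\geqslant 0$. Both functions have finitely many values, so
they attain their extrema on every cone.

Suppose that $h(1)>0$. Then $R$ is thick. Choose $u\in F$ at which $h$
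is largest. By Lemma~\ref{lm:max}, $h$ is a positive constant on $C(u)$,
and therefore $C(u)\subseteq\bar R$.

Suppose that $h(1)=0$. Then $\sum f_k(1-s)^k=\mu_s(R)/s$ tends to
$g(1)$, so $R$ is sparse and, by monotone convergence,
$\lambda(R)=g(1)<\infty$. The function $-h$ is largest at $1$, so $h=0$
everywhere by Lemma~\ref{lm:max}. Now (\ref{eq:hg}) reads
$g-Pg=\chi\geqslant 0$. Given a cone $C$, choose $u\in C$ at which $g$
is smallest on $C$. By Lemma~\ref{lm:max} applied to $-g$, the function
$g$ is constant on $C(u)$. Hence $\chi=g-Pg=0$ on $C(u)$, that is,
$u\notin\bar R$. So $C$ is not contained in $\bar R$.
\hfill $\square$

\section{Addendum: Cesaro limits and exponential decay}

The usual complements to Theorem~\ref{th:main} follow from the same
computation. The first identifies $\mu_0(R)$ with the Cesaro limit of
the frequencies. In \cite{bmr} this identification comes from a
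Tauberian theorem of Hardy and Littlewood, which is not needed for
regular sets.

\begin{corollary}
If $R$ is regular, then $\mu_s(R)\in\mathbb{Q}(s)$,
$\mu_0(R)\in\mathbb{Q}$, and
$$
f_0+\cdots+f_{n-1}=n\mu_0(R)+O(1).
$$
\label{cor:cesaro}
\end{corollary}

\paragraph{Proof.} The first two claims follow from Cramer's rule as
applied in Lemma~\ref{lm:linear}. By (\ref{eq:hg}),
$$
f_k=P^k\chi(1)=h(1)+P^kg(1)-P^{k+1}g(1).
$$
The sum over $k<n$ is therefore $nh(1)+g(1)-P^ng(1)$, and
$|P^ng(1)|\leqslant\max|g|$. \hfill $\square$

\begin{corollary}
If $R$ is regular and $\bar R$ contains no cone, then
$$
\limsup_{k\rightarrow\infty}\sqrt[k]{f_k}<1 .
$$
\end{corollary}

\paragraph{Proof.} For $0<z<1$ we have
$\sum f_kz^k=\mu_{1-z}(R)/(1-z)$, so by Corollary~\ref{cor:cesaro} this
series is the Taylor series of a rational function. On the disc $|z|<1$
its modulus is at most $\lambda(R)$, which is finite by
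Theorem~\ref{th:main}. Hence the function has no pole with
$|z|\leqslant 1$, and the radius of convergence exceeds $1$.
\hfill $\square$

\begin{thebibliography}{99}

\bibitem{af} Ya.~S.~Averina and E.~V.~Frenkel, On strictly sparse
subsets of a free group (in Russian), {\em Siberian Electronic Math.
Reports} {\bf 2} (2005), 1--13.

\bibitem{blackwell} D.~Blackwell, Discrete dynamic programming,
{\em Ann. Math. Statist.} {\bf 33} (1962), 719--726.

\bibitem{bmr} A.~V.~Borovik, A.~G.~Myasnikov and V.~N.~Remeslennikov,
Multiplicative measures on free groups, {\em Internat. J. Algebra
Comput.} {\bf 13} (2003), 705--731; arXiv:math/0204070. Numbering
follows the version of 11 April 2002.

\bibitem{carvalho} A.~Carvalho, A language-theoretic approach to study
the density of subsets in free groups, arXiv:2603.28953 (2026).

\bibitem{ds} P.~G.~Doyle and J.~L.~Snell, {\em Random Walks and Electric
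Networks}, Mathematical Association of America, 1984.

\bibitem{fmr} E.~Frenkel, A.~G.~Myasnikov and V.~N.~Remeslennikov,
Regular sets and counting in free groups, arXiv:0906.2850 (2009).

\bibitem{fr} E.~Frenkel and V.~N.~Remeslennikov, Measuring cones and
other thick subsets in free groups, arXiv:1603.03002 (2016).

\bibitem{koga} T.~Koga, On the density of regular languages,
{\em Fund. Inform.} {\bf 168} (2019), 45--49.

\bibitem{sinya} R.~Sin'ya, An automata theoretic approach to the
zero-one law for regular languages: algorithmic and logical aspects,
arXiv:1509.07209 (2015).

\bibitem{sy} R.~Sin'ya and T.~Yuyama, Measure-theoretic aspects of
star-free and group languages, arXiv:2506.14134 (2025).

\end{thebibliography}

\end{document}
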